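\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3.2cm,vmargin=3.5cm]{geometry}
\usepackage{amsfonts,amssymb,amsmath,mathrsfs,enumerate}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\Cscr{\mathscr{C}}
\newcommand\Gscr{\mathscr{G}}
\newcommand\Oscr{\mathscr{O}}
\newcommand\Id{\mathrm{Id}}
\newcommand\Av{\mathrm{Av}}
\newcommand\dist{\mathrm{dist}}
\newcommand\dibar{\overline\partial}
\newcommand\wh{\widehat}
\newcommand\wt{\widetilde}
\newcommand\tube[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\bf\Large Tubular neighbourhoods of Stein submanifolds\\[1mm]
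in complex Banach manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{0.6cm}

\begin{quote}
{\small
\noindent{\bf Abstract}\hspace*{0.1cm}
We extend the neighbourhood theorems of Docquier--Grauert and Siu for Stein
submanifolds to infinite dimensions. Let $M$ be a split submanifold of an arbitrary
complex Banach manifold $X$, and assume that $M$ is biholomorphic to a closed split
submanifold of a pseudoconvex open set in a Banach space with an unconditional basis.
We show that $M$ has a holomorphic tubular neighbourhood in $X$.
If $X$ is modelled on a space with an unconditional basis, then $M$ also has a basis of
Stein neighbourhoods. In a Hilbert manifold, a submanifold of infinite codimension
which embeds as a closed submanifold of a pseudoconvex open set in $\ell^2$ lies in a
single holomorphic coordinate chart.
\vspace*{0.2cm}

\noindent{\bf Keywords}\hspace*{0.1cm} Banach manifold, Stein manifold, tubular
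neighbourhood, Runge approximation
\vspace*{0.1cm}

\noindent{\bf MSC (2020):}\hspace*{0.1cm} 32K05; 32E10; 32E30; 46G20; 58B12
}
\end{quote}

\section{Introduction}\label{sec:intro}

A complex submanifold seldom has a holomorphic tubular neighbourhood. Stein submanifolds
are the main exception. By the theorems of Docquier and Grauert \cite{DG} and of Siu
\cite{Siu}, a complex manifold looks near any Stein submanifold exactly like the normal
bundle, and this fact is used throughout Stein theory and Oka theory. It is natural to ask
whether it persists in infinite dimensions, where a Stein theory has been developed by
Lempert and Patyi. Their work \cite{LP} gives an affirmative answer when the ambient
manifold is a pseudoconvex open set in a Banach space with an unconditional basis.
For a general ambient manifold, which need not carry any nonconstant holomorphic functions,
the question has to our knowledge remained open. Our main result answers it.

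\begin{theorem}\label{th:main}
Let $X$ be a complex Banach manifold, and let $M$ be a connected split submanifold of $X$
which is Stein (see Definition \ref{def:Stein}). Then the inclusion $M\hookrightarrow X$
extends to a biholomorphic map from a neighbourhood of the zero section in the normal bundle
$\nu=TX|_M/TM$ onto a neighbourhood of $M$ in $X$. In particular, $M$ is a holomorphic retract
of a neighbourhood in $X$.

If $X$ is modelled on a Banach space with an unconditional basis, then $M$ has a basis of
open Stein neighbourhoods in $X$.
\end{theorem}

All Banach spaces in this paper are complex, all manifolds are metrizable, and Banach
bundles are locally trivial. A subset $M\subset X$ is a {\em split submanifold} if near each
point of $M$ the pair $(X,M)$ is biholomorphic to a pair $(U'\times U'',U'\times\{0\})$,
where $U'$ and $U''$ are open sets in Banach spaces. We do not require $M$ to be closed.
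An open set in a Banach space is {\em pseudoconvex} if its intersection with every finite
dimensional subspace is pseudoconvex.

\begin{definition}\label{def:Stein}
A complex Banach manifold is {\em Stein} if it is biholomorphic to a closed split submanifold
of a pseudoconvex open set in a Banach space with a (countable) unconditional basis.
\end{definition}

This class contains the Stein manifolds of finite dimension and the pseudoconvex open subsets
of $c_0$ and of $\ell^p$ for $1\le p<\infty$. The first part of Theorem \ref{th:main} puts
no condition on the model space of $X$, not even separability. It applies for instance to the
manifold $\Cscr^k(S^1,Y)$ of loops in any complex manifold $Y$. It shows that holomorphic maps
and holomorphic bundles on $M$ extend to a neighbourhood of $M$, and that the germ of $X$ along
$M$ is determined by the normal bundle. The hypothesis that $M$ be split is clearly necessary
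for the existence of a tubular neighbourhood.

Apart from \cite{LP}, the closest earlier results known to us concern finite dimensional $M$.
Royden \cite{Royden} treated embedded polydiscs in finite dimensional manifolds before Siu's
theorem was available, and Anakkar and Ivashkovich \cite{AI} obtained a version of Royden's
lemma for discs in Hilbert manifolds. Forstneri\v c \cite{For} extended the
Docquier--Grauert theorem in finite dimensions to the union of a Stein submanifold and a
suitable holomorphically convex compact set. The finite dimensional proofs of Siu's theorem
rely on local compactness and on the solution of the Levi problem in the ambient manifold.
Neither is at our disposal.

We deduce Theorem \ref{th:main} from a fibre preserving statement. A holomorphic map
$\pi:Z\to M$ of Banach manifolds is called a {\em submersion} if every point of $Z$ has a
neighbourhood which is biholomorphic over $M$ to a product $U\times W$, where $U\subset M$ is
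open and $W$ is open in a Banach space.

\begin{theorem}\label{th:submersion}
Let $M$ be a connected Stein Banach manifold, $\pi:Z\to M$ be a holomorphic submersion,
and $s:M\to Z$ be a holomorphic section. Set $V=s^*\ker d\pi$. Then there is a fibre preserving
biholomorphic map $\Phi$ from a neighbourhood of the zero section in $V$ onto a neighbourhood of
$s(M)$ in $Z$ such that
\[
	\Phi(0_x)=s(x)\quad\text{and}\quad d\Phi_{0_x}|_{V_x}=\Id
	\qquad\text{for all } x\in M.
\]
\end{theorem}

Taking $Z=M\times X$, we see that every holomorphic map from $M$ to a complex Banach manifold
$X$ is the core of a local dominating holomorphic spray.

Theorem \ref{th:submersion} asserts the vanishing of a first cohomology set with values in a
nonabelian group, whose elements are germs of biholomorphic maps tangent to the identity.
Its proof in Section \ref{sec:proof-submersion} has three steps. Following Lempert
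\cite{L1,L2}, we use plurisubharmonic domination to exhaust the base by bundles of small balls
over finite dimensional domains. On each of these we solve the problem by introducing one
auxiliary complex variable, which turns the infinite dimensional ball into a fixed parameter
space. Finally, we pass to the limit. The last step is the delicate one, because the radii of
convergence of the successive solutions may tend to zero at every point. We overcome this by a
Runge theorem for the group of germs (see Lemma \ref{lem:Runge}), in which the error term
converges and is small on a ball of prescribed radius, no matter how small the radius of
convergence of the given germ is.

In finite dimensions, a Stein submanifold $M\subset X$ has a Euclidean neighbourhood if
$TX|_M$ is trivial and the codimension is large enough; see \cite[Section 2]{For}.
In Hilbert manifolds there is no topological obstruction, and Theorem \ref{th:main} gives
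the following result.

\begin{theorem}\label{th:chart}
Let $X$ be a complex manifold modelled on $\ell^2$, and let $M\subset X$ be a connected
submanifold of infinite codimension which is biholomorphic to a closed submanifold of a
pseudoconvex open set in $\ell^2$. Then a neighbourhood of $M$ in $X$ is biholomorphic to a
pseudoconvex open set in $\ell^2$ in which the image of $M$ is closed.
\end{theorem}

Siu's theorem also covers singular Stein subvarieties, whereas our method produces Stein
neighbourhoods by way of tubular ones. We leave the following question open.

\begin{problem}
Does the last assertion of Theorem \ref{th:main} hold for submanifolds which are not split,
or for a suitable class of analytic subsets?
\end{problem}

\section{Stein Banach manifolds}\label{sec:Stein}

This section collects the results of the linear theory that we need. We denote by $B_F(r)$ the
open ball of radius $r$ about the origin in a Banach space $F$. An open set $\Omega$ in a Banach
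space $E$ is pseudoconvex if and only if $-\log\dist(\cdot,E\setminus\Omega)$ is plurisubharmonic
on $\Omega$, and this is true for any choice of an equivalent norm; see
\cite[Section 37]{Mujica}. If $\Omega$ is pseudoconvex and $\psi$ is a continuous plurisubharmonic
function on $\Omega$, then the set
\begin{equation}\label{eq:Hartogs}
	\{(x,v)\in\Omega\times F:\ \|v\|<e^{-\psi(x)}\}
\end{equation}
is pseudoconvex in $E\oplus F$, as one sees by restricting to finite dimensional subspaces.

\begin{theorem}\label{th:linear}
Let $\Omega$ be a pseudoconvex open set in a Banach space $E$ with an unconditional basis.
\begin{enumerate}[\rm (a)]
\item {\rm (Lempert \cite{L1}.)} Every function $\Omega\to\R$ which is locally bounded above
is majorized by a continuous plurisubharmonic function.
\item {\rm (Lempert \cite{L2}, Patyi \cite[Theorem 1.3]{Patyi}.)} Let $V\to\Omega$ be a holomorphic
Banach bundle with fibre $F_0$, and set $F=\ell^2(F_0)$. Then $H^1(\Omega,V)=0$, and
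$V\oplus(\Omega\times F)$ is holomorphically isomorphic to $\Omega\times F$.
If $V$ is topologically trivial, then it is holomorphically trivial.
\item {\rm (Lempert and Patyi \cite{LP}.)} Every closed split submanifold of $\Omega$ is a
holomorphic retract of an open neighbourhood.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:retract}
Let $\Omega$ be as in Theorem \ref{th:linear} and let $M\subset\Omega$ be a closed split
submanifold. Every open neighbourhood $U\subset\Omega$ of $M$ contains a pseudoconvex
neighbourhood of $M$ which retracts holomorphically onto $M$.
\end{lemma}

\begin{proof}
After shrinking $U$ we have a holomorphic retraction $\rho:U\to M$. Set
$\delta(x)=\min\{1,\dist(x,E\setminus U)\}$. Since $M$ is closed in $\Omega$,
Theorem \ref{th:linear} (a) gives a continuous plurisubharmonic function $\psi$ on $\Omega$ with
$2e^{-\psi}\le\delta$ on $M$. The function $q(x)=\|x-\rho(x)\|\,e^{\psi(\rho(x))}$ is continuous and
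plurisubharmonic on $U$. On the neighbourhood $\Omega'=\{q<1\}$ of $M$ consider the
plurisubharmonic function
\[
	\chi(x)=\max\bigl\{\|x\|,\ \psi(\rho(x)),\ (1-q(x))^{-1}\bigr\}.
\]
If $\chi(x)\le c$, then
$\delta(x)\ge\delta(\rho(x))-\|x-\rho(x)\|\ge e^{-\psi(\rho(x))}\ge e^{-c}$.
Hence the sets $\{\chi\le c\}$ are bounded and closed in $E$. Thus $\chi$ is an exhaustion function
on every finite dimensional slice of $\Omega'$, and $\Omega'$ is pseudoconvex.
\end{proof}

Consequently, every connected Stein Banach manifold $M$ comes with a holomorphic retraction
\begin{equation}\label{eq:rho}
	\rho:\Omega\to M,
\end{equation}
where $\Omega\supset M$ is a connected pseudoconvex open set in a Banach space with an
unconditional basis. Pulling back by $\rho$ and restricting to $M$, we see that the assertions
of Theorem \ref{th:linear} (b) also hold for bundles over $M$.

\section{Splitting and approximation lemmas for fibre preserving maps}\label{sec:lemmas}

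Here we solve a Cousin problem and a Runge problem over finite dimensional domains, with bounded
holomorphic dependence on a parameter in a Banach space. The key result is Lemma \ref{lem:Runge}.

Fix a Banach space $F$. For an open set $U$ in a Banach space, let $\Gscr(U)$ be the set of
bounded holomorphic maps $\gamma:U\times B_F(r)\to F$, with $r>0$ depending on $\gamma$, such that
\begin{equation}\label{eq:normal}
	\gamma(x,0)=0,\qquad \partial_v\gamma(x,0)=\Id\qquad (x\in U).
\end{equation}
Two such maps are identified if they agree for small $v$. It is important that the radius and
the bound are uniform in $x\in U$. We write $\Id(x,v)=v$ and
$(\gamma\circ\gamma')(x,v)=\gamma(x,\gamma'(x,v))$. By the Cauchy estimates,
$\|\partial_v\gamma-\Id\|\le 1/2$ on $U\times B_F(r')$ for some $r'>0$, so the contraction
principle shows that $\Gscr(U)$ is a group. If $U$ is a {\em finite} union of open sets $U_i$, then
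elements of $\Gscr(U_i)$ which agree on the overlaps define an element of $\Gscr(U)$.

Let $L_k$ be the Banach space of bounded symmetric $k$-linear maps $F^k\to F$. The Cauchy
estimates and the polarization inequality show that $\Gscr(U)$ consists precisely of the series
\[
	\gamma(x,v)=v+\sum_{k\ge2}\gamma_k(x)(v,\ldots,v)
\]
with holomorphic coefficients $\gamma_k:U\to L_k$ satisfying $\sup_U\|\gamma_k\|\le c^{k-1}$ for
some $c\ge 1$. If $h=\sum_{k\ge1}h_k$ is a formal series of this kind with $h_1=\Id$, then the
term of degree $k\ge 2$ in $\gamma\circ h$ equals $h_k+R_k(\gamma,h)$, where
\begin{equation}\label{eq:Rk}
	R_k(\gamma,h)=\mathrm{Sym}\ \sum_{j=2}^k\ \sum_{k_1+\cdots+k_j=k}
	\gamma_j(h_{k_1},\ldots,h_{k_j}).
\end{equation}
Here all $k_i\ge1$, and $\mathrm{Sym}$ is symmetrization, which does not increase the norm.
Note that $R_k(\gamma,h)$ only involves $h_1,\ldots,h_{k-1}$.

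We estimate such series by the classical method of majorants. Given $A,c\ge1$, define
\begin{equation}\label{eq:Hk}
	H_1=1,\qquad
	H_k=A\sum_{j=2}^k\ \sum_{k_1+\cdots+k_j=k}c^{j-1}H_{k_1}\cdots H_{k_j}\quad (k\ge2).
\end{equation}
The series $H(\tau)=\sum_k H_k\tau^k$ is the formal solution of $H=\tau+AcH^2/(1-cH)$.
It converges near $0$ by the implicit function theorem, so
\begin{equation}\label{eq:majorant}
	H_k\le C^k\quad\text{for a constant } C=C(A,c).
\end{equation}

In the remainder of this section, $P$ is an open set in a Banach space, and $G_k$ is the Banach
space of bounded holomorphic maps $P\to L_k$. For $U\subset\C^m$ open, the Cauchy estimates allow
us to identify bounded holomorphic maps $U\times P\to L_k$ with bounded holomorphic maps $U\to G_k$.

\begin{lemma}\label{lem:Cousin}
Let $D\Subset\C^m$ be a smoothly bounded strongly pseudoconvex open set, and let
$\{U_i\}$ be a finite open cover of $\overline D$. Assume that
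$\gamma_{ij}\in\Gscr((U_i\cap U_j)\times P)$ satisfy $\gamma_{ij}\circ\gamma_{jl}=\gamma_{il}$.
Then there are $g_i\in\Gscr((U_i\cap D)\times P)$ such that
\[
	g_i\circ\gamma_{ij}=g_j\quad\text{over } (U_i\cap U_j\cap D)\times P.
\]
\end{lemma}

\begin{proof}
We first solve the additive problem with bounds. By Henkin's theorem
\cite[Theorem 2.3.5]{HL} there is a bounded linear operator
$T:\Cscr_{0,1}(\overline D)\to\Cscr(\overline D)$ such that $\dibar T\omega=\omega$ in $D$
whenever $\dibar\omega=0$ in $D$. For any Banach space $G$, the space $\Cscr(\overline D,G)$ is the
completed injective tensor product of $\Cscr(\overline D)$ and $G$. Hence $T$ induces an operator
$T_G$ on $G$-valued forms which commutes with linear functionals on $G$ and whose norm is
bounded independently of $G$.

Let $c_{ij}:U_i\cap U_j\cap\overline D\to G$ be bounded continuous maps, holomorphic over $D$,
with $c_{ij}+c_{jl}=c_{il}$. Choose a smooth partition of unity $\{\chi_l\}$ on $\overline D$
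subordinate to $\{U_l\}$, and set $c_i'=\sum_l\chi_l c_{il}$. Then $c'_i-c'_j=c_{ij}$, and the
forms $\sum_l c_{il}\,\dibar\chi_l$ define a continuous form $\omega$ on $\overline D$ which is
$\dibar$-closed in $D$. The maps $c_i=c'_i-T_G\omega$ are continuous on $U_i\cap\overline D$
and weakly holomorphic, hence holomorphic, on $U_i\cap D$. They satisfy
\begin{equation}\label{eq:additive}
	c_i-c_j=c_{ij},\qquad \max_i\,\sup\|c_i\|\le A\max_{i,j}\,\sup\|c_{ij}\|,
\end{equation}
where $A\ge1$ depends only on $D$ and the cover.

We now construct series $h_i=\Id+\sum_{k\ge2}h_{i,k}$ with $\gamma_{ij}\circ h_j=h_i$. The
coefficients $h_{i,k}:U_i\cap\overline D\to G_k$ will be bounded, continuous, and holomorphic
over $D$. Suppose that they have been found in degrees less than $k$, and let $h_i'$ be the
resulting polynomials in $v$. Put $R_{ij}=R_k(\gamma_{ij},h'_j)$. Modulo terms of degree greater
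than $k$ we have $\gamma_{ij}\circ h'_j=h'_i+R_{ij}$, and therefore
\[
	h'_i+R_{il}=\gamma_{ij}\circ\gamma_{jl}\circ h'_l
	=\gamma_{ij}\circ(h'_j+R_{jl})=h'_i+R_{ij}+R_{jl}.
\]
Thus $(R_{ij})$ is an additive cocycle. By \eqref{eq:additive} we find $h_{i,k}$ with
$h_{i,k}-h_{j,k}=R_{ij}$, which is the required equation in degree $k$.

Choose $c$ such that the coefficients of degree $k$ of all $\gamma_{ij}$ are bounded by $c^{k-1}$.
Induction based on \eqref{eq:Rk}, \eqref{eq:Hk} and \eqref{eq:additive} gives
$\sup\|h_{i,k}\|\le H_k$. By \eqref{eq:majorant} we have $h_i\in\Gscr((U_i\cap D)\times P)$, and
we take $g_i=h_i^{-1}$.
\end{proof}

In the next lemma, the radius of the ball $B_F(2)$ is unrelated to the radius of convergence
of $\gamma$.

\begin{lemma}\label{lem:Runge}
Let $S\subset\C^m$ be a pseudoconvex open set, $K\subset S$ be a compact $\Oscr(S)$-convex set,
$U\subset S$ be an open neighbourhood of $K$, and $S'\Subset S$ be an open set containing $K$.
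Given $\gamma\in\Gscr(U\times P)$ and $\eta>0$, there are an open neighbourhood
$U'\subset U\cap S'$ of $K$ and elements $g\in\Gscr(S'\times P)$,
$\epsilon\in\Gscr(U'\times P)$ such that
\begin{enumerate}[\rm (i)]
\item $g=\epsilon\circ\gamma$ over $U'\times P$, and
\item $\epsilon$ is holomorphic on $U'\times P\times B_F(2)$, and $\|\epsilon-\Id\|\le\eta$ there.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\eta\le1/4$. We use Oka's device of passing to a polydisc, followed by a
factorization of Birkhoff type in which the cut-off degree grows with the order in $v$.

{\em Step 1: passage to a polydisc.} Choose an open set $W$ with $K\subset W\Subset U\cap S'$.
Since $K$ is $\Oscr(S)$-convex, there is a holomorphic map $p=(p_1,\ldots,p_N):S\to\C^N$ such that
$\max_j|p_j|<1$ on $K$, $\max_j|p_j|>2$ on $bW$, and small nonzero multiples of the coordinate
functions occur among the $p_j$. Let $\Delta\subset\C^N$ be the open unit polydisc. Then $p$ maps
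$W'=W\cap p^{-1}(2\Delta)$ biholomorphically onto a closed submanifold of $2\Delta$.

For small $r>0$, we may regard $\gamma-\Id$ as a holomorphic map from $W'$ to the Banach space of
bounded holomorphic maps $P\times B_F(r)\to F$ that vanish to second order along $v=0$. A Banach
valued holomorphic map on a closed submanifold of a polydisc extends holomorphically to the
polydisc (Bungart \cite{Bungart}), and the extension is bounded on $\frac32\Delta$. This gives
$\wt\gamma\in\Gscr(\frac32\Delta\times P)$ whose pullback by $p$ agrees with $\gamma$ over
$U'\times P$, where $U'=W\cap p^{-1}(\Delta)$.

{\em Step 2: factorization.} Put $\mu=5/4$. For a power series $f=\sum_\alpha f_\alpha w^\alpha$
in $w\in\C^N$ with coefficients in $G_k$, set
\[
	|f|=\sum_\alpha\|f_\alpha\|\,\mu^{|\alpha|}.
\]
These norms are submultiplicative under the substitutions in \eqref{eq:Rk}. By the Cauchy estimates
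there is a $c\ge1$ with $|\wt\gamma_k|\le c^{k-1}$ for all $k\ge2$.

Fix an integer $L\ge1$, to be specified below. We define $h=\Id+\sum_{k\ge2}h_k$ and
$b=\sum_{k\ge2}b_k$ recursively. Having found $h_1,\ldots,h_{k-1}$, we let $-h_k$ be the sum of the
terms with $|\alpha|\le Lk$ in $R_k(\wt\gamma,h)$, and we let $b_k$ be the sum of the remaining
terms. Then $h_k+R_k(\wt\gamma,h)=b_k$, that is,
\begin{equation}\label{eq:factor}
	\wt\gamma\circ h=\Id+b
\end{equation}
as formal series in $v$. Discarding terms of a series does not increase its norm. Hence, using
\eqref{eq:Hk} with $A=1$, we get by induction
\[
	|h_k|\le H_k\le C^k,\qquad |b_k|\le H_k\le C^k,
\]
where $C$ {\em does not depend on} $L$.

The coefficient $h_k$ is a polynomial of degree at most $Lk$ in $w$, so for every $\Lambda\ge\mu$
we have
\[
	\sup_{\Lambda\Delta}\|h_k\|\le\bigl(C(\Lambda/\mu)^L\bigr)^k.
\]
Thus $h\in\Gscr(\Lambda\Delta\times P)$ for every $\Lambda$. On the other hand, $b_k$ vanishes to
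order greater than $Lk$ at $w=0$, so
\[
	\sup_{\Delta}\|b_k\|\le (C\mu^{-L})^k.
\]
Choose $L$ so large that $\sum_{k\ge2}(4C\mu^{-L})^k\le\eta$. Then $b$ is holomorphic and bounded
by $\eta$ on $\Delta\times P\times B_F(4)$, and \eqref{eq:factor} holds in $\Gscr(\Delta\times P)$.

{\em Step 3: inversion.} The Cauchy estimates give $\|\partial_v b\|\le\eta\le1/4$ on
$\Delta\times P\times B_F(3)$. By the contraction principle,
$\wt\epsilon=(\Id+b)^{-1}$ is holomorphic on $\Delta\times P\times B_F(2)$ and satisfies
$\|\wt\epsilon-\Id\|\le\eta$ there. Equation \eqref{eq:factor} says that
$h^{-1}=\wt\epsilon\circ\wt\gamma$. Since $p$ is bounded on $S'$, the pullbacks $g$ and $\epsilon$
of $h^{-1}$ and $\wt\epsilon$ by $p$ have the stated properties.
\end{proof}

\section{Proof of Theorem \ref{th:submersion}}\label{sec:proof-submersion}

Most of the work lies in the following special case.

\begin{proposition}\label{prop:trivial}
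Theorem \ref{th:submersion} holds if $M=\Omega$ is a pseudoconvex open set in a Banach space $E$
with an unconditional basis and $V=\Omega\times F$ is a trivial bundle.
\end{proposition}

Let $P_n$ be the projection of $E$ onto the span $E_n$ of the first $n$ basis vectors, and put
$Q_n=\Id-P_n$. After passing to an equivalent norm we may assume that $\|P_n\|\le1$ and
$\|Q_n\|\le1$ for all $n$. (If $\dim E<\infty$, we set $P_n=\Id$ for $n\ge\dim E$.)
We write $B(x,r)$ for the open ball in $E$ with centre $x$ and radius $r$.

\subsection{Bounded charts}
A {\em chart} over an open set $U\subset\Omega$ assigns to every $x\in U$ the germ at $s(x)$ of a
holomorphic map $u:Z\to F$, locally in $x$ induced by a single map, such that
\[
	u\circ s=0,\qquad du_{s(x)}|_{V_x}=\Id_F.
\]
By the inverse function theorem, $(\pi,u)$ is then biholomorphic near each point $s(x)$.
Our goal is to find a chart over all of $\Omega$.

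Charts exist locally. Indeed, if $w$ is the fibre coordinate in a local product structure of $\pi$,
we may take $u=A(\pi)^{-1}(w-w\circ s\circ\pi)$ with $A(x)=dw_{s(x)}|_{V_x}$. Two charts over $U$
are related by $u'=\gamma(\pi,u)$, which we abbreviate to $u'=\gamma\circ u$. Here $\gamma$ is a
uniquely determined germ along $U\times\{0\}$ satisfying \eqref{eq:normal}. Every point of $U$ has a
neighbourhood $U_0$ such that $\gamma\in\Gscr(U_0)$.

\begin{lemma}\label{lem:radius}
There are a $1$-Lipschitz function $d:E\to[0,1]$ with $\{d>0\}=\Omega$, and charts $u_x$ over the
balls $B_x=B(x,d(x))\subset\Omega$ for $x\in\Omega$, such that $-\log d$ is plurisubharmonic on
$\Omega$ and
\[
	u_x=\gamma_{xx'}\circ u_{x'}\quad\text{with}\quad\gamma_{xx'}\in\Gscr(B_x\cap B_{x'})
\]
whenever $B_x\cap B_{x'}\ne\varnothing$.
\end{lemma}

\begin{proof}
Choose a locally finite open cover $\{U_a\}$ of $\Omega$ with a chart $u_a$ over each $U_a$, and
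relatively closed subsets $A_a$ of $\Omega$ such that $A_a\subset U_a$ and $\bigcup_aA_a=\Omega$.
Call a ball $B\subset\Omega$ {\em good} if, whenever $B$ meets both $A_a$ and $A_b$, we have
$B\subset U_a\cap U_b$ and the transition from $u_b$ to $u_a$ belongs to $\Gscr(B)$. A small ball
about a given point meets only the finitely many sets $A_a$ which contain that point, so all
sufficiently small balls about it are good. Also, a ball contained in a good ball is good. Hence
\[
	\lambda(x)=\sup\{r\le1:\ B(x,r)\text{ is good}\}
\]
is a positive continuous function on $\Omega$.

Theorem \ref{th:linear} (a) gives a continuous plurisubharmonic function $\psi$ with
$4e^{-\psi}\le\lambda$. Let $d(x)$ be the distance in $E\oplus\C$, with the maximum norm, from
$(x,0)$ to the complement of the pseudoconvex set
$\{(x',\tau)\in\Omega\times\C:|\tau|<e^{-\psi(x')}\}$. Then $d$ is $1$-Lipschitz,
$\{d>0\}=\Omega$, and $-\log d$ is plurisubharmonic on $\Omega$. Since $d\le\lambda/4$, the ball
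$B(x,3d(x))$ is good for every $x\in\Omega$.

For each $x\in\Omega$ pick an index $a$ with $x\in A_a$, and let $u_x$ be the restriction of $u_a$
to $B_x$. If $B_x$ meets $B_{x'}$ and, say, $d(x')\le d(x)$, then both balls lie in the good ball
$B(x,3d(x))$. The last assertion follows.
\end{proof}

We call a chart $u$ over $U$ {\em bounded} if for every $x\in\Omega$ we have $u=g_x\circ u_x$
over $U\cap B_x$ with $g_x\in\Gscr(U\cap B_x)$. If $u$ is bounded and $g\in\Gscr(U)$, then
$g\circ u$ is bounded. Conversely, if $U$ is covered by finitely many of the balls $B_x$, then any
two bounded charts over $U$ differ by an element of $\Gscr(U)$.

\subsection{Tubes over finite dimensional domains}
Fix $n$, and set
\[
	T_n=\Omega\cap E_n,\qquad Y=Q_nE,\qquad P=B_Y(1).
\]
The open set $T_n\subset E_n\cong\C^n$ is pseudoconvex. For $O\subset T_n$ and $0<\theta<1$, define
\begin{align*}
	O\tube{\theta}&=\{t+y:\ t\in O,\ y\in Y,\ \|y\|<\theta d(t)\}\subset\Omega,\\
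	\wh O\tube{\theta}&=\{(t,\xi)\in O\times\C:\ |\xi|<\theta d(t)\}.
\end{align*}
These sets are open if $O$ is open. The map $\sigma(t,\xi,y)=t+\xi y$ takes
$\wh O\tube{\theta}\times P$ onto $O\tube{\theta}$. It replaces a bundle of balls of varying radii
by the product of a finite dimensional domain and a fixed ball. To return, we average over the
circle.

\begin{lemma}\label{lem:average}
Let $O\subset T_n$ be open. For a bounded holomorphic map
$f:\wh O\tube{\theta}\times P\times B_F(r)\to F$, the formula
\begin{equation}\label{eq:Av}
	(\Av f)(t+\xi y,v)=\frac1{2\pi}\int_0^{2\pi}f(t,e^{i\phi}\xi,e^{-i\phi}y,v)\,d\phi
\end{equation}
defines a holomorphic map on $O\tube{\theta}\times B_F(r)$. The operator $\Av$ is linear, does not
increase the supremum norm, fixes $\Id$, commutes with shrinking $O$ and $\theta$, and maps
$\Gscr(\wh O\tube{\theta}\times P)$ to $\Gscr(O\tube{\theta})$. Moreover,
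\begin{equation}\label{eq:Avcomp}
	\Av(f\circ\sigma^*\gamma)=(\Av f)\circ\gamma\qquad\text{for }\gamma\in\Gscr(O\tube{\theta}).
\end{equation}
\end{lemma}

\begin{proof}
Denote the right hand side of \eqref{eq:Av} by $f_0(t,\xi,y,v)$. If $\xi y=0$, then
$f_0=f(t,0,0,v)$ by the mean value property. If $\xi y\ne0$, then any other representation of this
vector has the form $(\lambda\xi)(y/\lambda)$. The admissible values of $\lambda$ form an annulus
containing the unit circle. The holomorphic function
$\lambda\mapsto f_0(t,\lambda\xi,y/\lambda,v)$ is constant on the circle, and hence on the annulus.
So $\Av f$ is well defined.

Given $t_0+y_0\in O\tube{\theta}$, choose $\xi$ with $\|y_0\|<|\xi|<\theta d(t_0)$. Near this point
we have $(\Av f)(t+y,v)=f_0(t,\xi,y/\xi,v)$, which is holomorphic. Identity \eqref{eq:Avcomp}
holds because $\sigma^*\gamma$ does not depend on $\phi$ along the circle of integration.
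The other assertions are immediate.
\end{proof}

Recall that in a pseudoconvex open subset of $\C^m$, a compact set is holomorphically convex if it
is convex with respect to plurisubharmonic functions, and it then has a basis of smoothly bounded
strongly pseudoconvex neighbourhoods \cite[Theorems 4.3.4 and 2.6.11]{Hor}. The function
$|\xi|/d(t)$ is plurisubharmonic on $T_n\times\C$. Hence, if $K\subset T_n$ is compact and
$\Oscr(T_n)$-convex, then
\[
	\wh K_\theta=\{(t,\xi)\in K\times\C:\ |\xi|\le\theta d(t)\}
\]
is compact and $\Oscr(T_n\times\C)$-convex. Every neighbourhood of $\wh K_\theta$ contains
$\wh O\tube{\theta}$ for some open neighbourhood $O$ of $K$.

\begin{lemma}\label{lem:existence}
Every compact $\Oscr(T_n)$-convex set $K$ has an open neighbourhood $O\Subset T_n$ such that
$O\tube{1/2}$ is covered by finitely many balls $B_x$ and there is a bounded chart over $O\tube{1/2}$.
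\end{lemma}

\begin{proof}
If $t'\in T_n$ is close to $t\in K$, then $\|t'-t\|+\frac34d(t')<d(t)$. Hence there are finitely many
points $t_i\in K$ and open sets $O_i\subset T_n$ covering $K$ such that
$O_i\tube{3/4}\subset B_{t_i}$. Write $\gamma_{ij}=\gamma_{t_it_j}$. The sets
$U_i=\wh O_i\tube{3/4}$ cover $\wh K_{1/2}$. Choose a smoothly bounded strongly pseudoconvex
neighbourhood $D\Subset\bigcup_iU_i$ of $\wh K_{1/2}$. Lemma \ref{lem:Cousin} gives
$\wh g_i\in\Gscr((U_i\cap D)\times P)$ with $\wh g_i\circ\sigma^*\gamma_{ij}=\wh g_j$.

Choose an open set $O$ with $K\subset O\Subset\bigcup_iO_i$ and $\wh O\tube{1/2}\subset D$, and put
\[
	g_i=\Av\,\wh g_i\in\Gscr\bigl((O\cap O_i)\tube{1/2}\bigr).
\]
By \eqref{eq:Avcomp} we have $g_i\circ\gamma_{ij}=g_j$. Thus the charts $g_i\circ u_{t_i}$ agree on
the overlaps and define a chart $u$ over $O\tube{1/2}$. For any $x\in\Omega$ we have
$u=(g_i\circ\gamma_{t_ix})\circ u_x$ over $(O\cap O_i)\tube{1/2}\cap B_x$. Since there are finitely
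many indices $i$, the chart $u$ is bounded.
\end{proof}

\begin{lemma}\label{lem:tubeRunge}
Let $K$ be a compact $\Oscr(T_n)$-convex set, and let $O',O\Subset T_n$ be open neighbourhoods
of $K$. Given $\gamma\in\Gscr(O'\tube{1/5})$ and $\eta>0$, there are an open neighbourhood
$O''\subset O\cap O'$ of $K$ and elements $g\in\Gscr(O\tube{1/2})$ and
$\epsilon\in\Gscr(O''\tube{1/10})$ such that $g=\epsilon\circ\gamma$ over $O''\tube{1/10}$, and
$\epsilon$ is holomorphic on $O''\tube{1/10}\times B_F(2)$ with $\|\epsilon-\Id\|\le\eta$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:Runge} to $\sigma^*\gamma$, taking $S=T_n\times\C$, the compact set
$\wh K_{1/10}$, its neighbourhood $U=\wh{O'}\tube{1/5}$, and $S'=\wh O\tube{1/2}$. We obtain
$\wh g$, $\wh\epsilon$ and a neighbourhood $U'$ of $\wh K_{1/10}$ over which
$\wh g=\wh\epsilon\circ\sigma^*\gamma$. Choose $O''$ such that $\wh{O''}\tube{1/10}\subset U'$.
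By Lemma \ref{lem:average}, the maps $g=\Av\,\wh g$ and $\epsilon=\Av\,\wh\epsilon$ have the required
properties.
\end{proof}

\subsection{Passing to the limit}
\begin{proof}[Proof of Proposition \ref{prop:trivial}]
For $n\ge2$ consider the sets
\begin{align*}
	K_n&=\{t\in T_n:\ \|t\|\le n,\ \ d(t)\ge 1/n\},\\
	K'_n&=\{t\in T_{n+1}:\ \|t\|\le n-1,\ \ d(t)\ge 3/n,\ \ \|Q_nt\|\le d(t)/10\},\\
	O'_n&=\{t\in T_{n+1}:\ \|t\|<n,\ \ d(t)>2/n,\ \ \|Q_nt\|<d(t)/5\}.
\end{align*}
The first two are compact and are defined by plurisubharmonic inequalities, so they are
holomorphically convex in $T_n$ and $T_{n+1}$, respectively. We have
$K'_n\subset O'_n\subset K_{n+1}$. Tubes over subsets of $T_n$ are formed using $Q_n$, and tubes
over subsets of $T_{n+1}$ are formed using $Q_{n+1}$. We make two observations.

\smallskip
(A) {\em $O'_n\tube{1/5}\subset K_n\tube{1/2}\cap K_{n+1}\tube{1/2}$.}

Only the inclusion in the first set needs proof. Let $x=t+y\in O'_n\tube{1/5}$. Then $P_nx=P_nt$ has
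norm less than $n$, and
\[
	d(P_nx)\ge d(t)-\|Q_nt\|>\tfrac45\,d(t)>1/n.
\]
Thus $P_nx\in K_n$. Furthermore, $\|Q_nx\|\le\|Q_nt\|+\|y\|<\frac25d(t)<\frac12d(P_nx)$.

\smallskip
(B) {\em Every $x_0\in\Omega$ has a neighbourhood contained in $K'_n\tube{1/10}$ for all large $n$.}

Put $\delta=d(x_0)$, and let $n$ be so large that $\|Q_nx_0\|<\delta/100$. If
$x\in B(x_0,\delta/100)$, then $\|Q_nx\|<\delta/50$. Write $t=P_{n+1}x$ and $y=Q_{n+1}x$. Both $\|y\|$
and $\|Q_nt\|$ are at most $\|Q_nx\|$. Hence $d(t)>\delta/2$, and both norms are less than $d(t)/10$.
The inequalities $\|t\|\le n-1$ and $d(t)\ge3/n$ hold for all large $n$, uniformly in $x$.

\smallskip
Let $O_n\Subset T_n$ be the neighbourhood of $K_n$ given by Lemma \ref{lem:existence}. We shall
construct bounded charts $u^n$ over $O_n\tube{1/2}$, open sets $W_n\supset K'_n\tube{1/10}$ and
elements $\epsilon_n\in\Gscr(W_n)$ such that
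\begin{equation}\label{eq:induction}
	u^{n+1}=\epsilon_n\circ u^n\ \text{ over } W_n,\qquad
	\|\epsilon_n-\Id\|\le2^{-n}\ \text{ on } W_n\times B_F(2).
\end{equation}
Begin with any bounded chart $u^{n_0}$, where $n_0\ge2$ is so large that $K'_n\ne\varnothing$ for
$n\ge n_0$. Suppose that $u^n$ has been found, and let $\wt u$ be any bounded chart over
$O_{n+1}\tube{1/2}$. By (A), both charts are defined over $O'_n\tube{1/5}$, and this set is covered
by finitely many balls $B_x$. Hence $u^n=\gamma\circ\wt u$ there, with
$\gamma\in\Gscr(O'_n\tube{1/5})$. Lemma \ref{lem:tubeRunge}, applied in $T_{n+1}$ to the compact set
$K'_n$ with $\eta=2^{-n}$, gives $g\in\Gscr(O_{n+1}\tube{1/2})$, a set $W_n=O''\tube{1/10}$, and
$\epsilon_n$ such that $g=\epsilon_n\circ\gamma$ over $W_n$. The bounded chart $u^{n+1}=g\circ\wt u$
satisfies \eqref{eq:induction}.

Let $x_0\in\Omega$. By (B), there are a ball $U$ about $x_0$ and an integer $m\ge n_0$ such that
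$U\subset W_n$ for all $n\ge m$. Since $\sum_{n\ge2}2^{-n}<1$, the compositions
$\epsilon_n\circ\cdots\circ\epsilon_m$ are defined on $U\times B_F(1)$. They converge there uniformly
as $n\to\infty$, and the limit $e_m$ belongs to $\Gscr(U)$. We have $e_m=e_{m+1}\circ\epsilon_m$, so
the chart $e_m\circ u^m$ over $U$ does not depend on the choice of $m$. These local charts therefore
define a chart $u$ over $\Omega$.

Finally, cover $\Omega$ by open sets $U$ such that the inverse of $(\pi,u)$ is given by a
biholomorphic map $\Phi_U$ from $U\times B_F(r_U)$ onto an open set in $Z$. Two such maps agree near
the zero section. By the identity principle on the fibres, they agree on their common domain.
Together they define a fibre preserving, locally biholomorphic map $\Phi$ on
$\bigcup_UU\times B_F(r_U)$. Any two points in the same fibre of this set lie in a common set
$U\times B_F(r_U)$, so $\Phi$ is injective.
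\end{proof}

\begin{proof}[Proof of Theorem \ref{th:submersion}]
Let $\rho:\Omega\to M$ be a retraction as in \eqref{eq:rho}. By Theorem \ref{th:linear} (b) there is
a Banach space $F$ such that $\rho^*V\oplus(\Omega\times F)\cong\Omega\times F$. Set
\[
	Z'=\{(x,z,w)\in\Omega\times Z\times F:\ \pi(z)=\rho(x)\}.
\]
The projection $Z'\to\Omega$ is a holomorphic submersion with the section
$x\mapsto(x,s(\rho(x)),0)$. Its vertical bundle along this section is the trivial bundle
$\rho^*V\oplus(\Omega\times F)$. Apply Proposition \ref{prop:trivial}, restrict the resulting map to
the subbundle $V$ over $M\subset\Omega$, and project to $Z$. This gives a fibre preserving holomorphic
map $\Phi$ from a neighbourhood of the zero section in $V$ to $Z$ such that $\Phi(0_x)=s(x)$ and
$d\Phi_{0_x}|_{V_x}=\Id$.

The embedding of $V$ in the trivial bundle $M\times F$ provides a norm on its fibres. By the inverse
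function theorem, $M$ is covered by open sets $U$ such that $\Phi$ is biholomorphic on
$\{v\in V|_U:\|v\|<r_U\}$ for some $r_U>0$. As before, $\Phi$ is biholomorphic on the union of these
sets.
\end{proof}

\section{Proofs of Theorems \ref{th:main} and \ref{th:chart}}\label{sec:proof-main}

\begin{proof}[Proof of Theorem \ref{th:main}]
Apply Theorem \ref{th:submersion} to the projection $M\times X\to M$ and the section $s(x)=(x,x)$.
Here $V=TX|_M$. Projecting to $X$, we obtain a holomorphic map $\Psi$ from a neighbourhood of the zero
section in $TX|_M$ to $X$ such that
\[
	\Psi(0_x)=x,\qquad d\Psi_{0_x}|_{T_xX}=\Id\qquad(x\in M).
\]
Since $M$ is a split submanifold, the sequence $0\to TM\to TX|_M\to\nu\to0$ splits locally.
The obstruction to a global holomorphic splitting lies in $H^1(M,\mathrm{Hom}(\nu,TM))$, which
vanishes by Section \ref{sec:Stein}. So we may write $TX|_M=TM\oplus\nu$. We restrict $\Psi$ to $\nu$.
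Its differential at $0_x$ is then the isomorphism $T_xM\oplus\nu_x\to T_xX$, so $\Psi$ is locally
biholomorphic along the zero section.

By Theorem \ref{th:linear} (b), $TX|_M$, and hence also $\nu$, is a direct summand of $M\times F$,
where $F=\ell^2(F_0)$ and $F_0$ is the fibre of $TX|_M$. We use the induced norm on $\nu$ and a
metric $\dist$ defining the topology of $X$. The sets
\[
	N(x,r)=\{v\in\nu_{x'}:\ x'\in M,\ \dist(x',x)<r,\ \|v\|<r\},\qquad r>0,
\]
form a basis of neighbourhoods of $0_x$ in $\nu$. Let $\delta(x)>0$ be the supremum of all $r\le1$ such
that $\Psi$ is defined on $N(x,r)$ and maps it biholomorphically onto an open set. Then $\Psi$ is
biholomorphic on $N(x,\delta(x))$ as well. The function $\delta$ is $1$-Lipschitz, so
\[
	N=\{v\in\nu_x:\ x\in M,\ \ \|v\|<\delta(x)/2,\ \ \dist(\Psi(v),x)<\delta(x)/2\}
\]
is an open neighbourhood of the zero section. Suppose that $v\in N\cap\nu_x$ and
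$v'\in N\cap\nu_{x'}$ have the same image, with $\delta(x')\le\delta(x)$. Then
$\dist(x,x')<\delta(x)$, so both vectors lie in $N(x,\delta(x))$ and $v=v'$. Thus
$\Psi:N\to\Psi(N)$ is biholomorphic. The bundle projection of $\nu$ induces a holomorphic retraction
of $\Psi(N)$ onto $M$.

Assume now that $X$ is modelled on a space $F_0$ with an unconditional basis. Let $\rho:\Omega\to M$ be
as in \eqref{eq:rho}, with $\Omega\subset E$. The spaces $F=\ell^2(F_0)$ and $E\oplus F$ have
unconditional bases. Given a neighbourhood $N'\subset N$ of the zero section, the function
$r(x)=\sup\{r\le1:N(x,r)\subset N'\}$ is positive and continuous on $M$. By
Theorem \ref{th:linear} (a) there is a continuous plurisubharmonic function $\psi$ on $\Omega$ with
$e^{-\psi}\le r\circ\rho$. Then
\[
	N''=\{v\in\nu_x:\ x\in M,\ \|v\|<e^{-\psi(x)}\}
\]
is contained in $N'$, and it is a closed split submanifold of the pseudoconvex set
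\eqref{eq:Hartogs}. Hence $\Psi(N'')\subset\Psi(N')$ is a Stein neighbourhood of $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:chart}]
We compare two normal bundles, as is done in finite dimensions in \cite[Section 2]{For}.
Realize $M$ as a closed submanifold of a pseudoconvex open set $\Omega\subset\ell^2$, and consider its
copy $M'=M\times\{0\}$ in $\Omega\times\ell^2$. Submanifolds of Hilbert manifolds are split. The normal
bundles of $M$ in $X$ and of $M'$ in $\Omega\times\ell^2$ both have fibre $\ell^2$. The group of
invertible operators on $\ell^2$ is contractible by Kuiper's theorem \cite{Kuiper}, so both bundles are
topologically trivial. By Section \ref{sec:Stein} they are holomorphically trivial, and hence
isomorphic. Theorem \ref{th:main}, applied to both embeddings, shows that the identification of $M$
with $M'$ extends to a biholomorphic map from a neighbourhood of $M$ in $X$ onto a neighbourhood of $M'$
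in $\Omega\times\ell^2$. By Lemma \ref{lem:retract}, the latter contains a pseudoconvex neighbourhood of
$M'$ in $\ell^2\oplus\ell^2\cong\ell^2$, and $M'$ is closed in it.
\end{proof}

\begin{remark}
Unconditionality of the basis enters only through Theorem \ref{th:linear}. The proof of
Proposition \ref{prop:trivial} uses just a Schauder basis and the domination property (a) on $\Omega$.
Patyi \cite[Theorem 1.3]{Patyi} proves (b) under these same hypotheses. Hence
Theorem \ref{th:submersion} and the first part of Theorem \ref{th:main} hold for every connected
manifold $M$ which is a holomorphic retract of a pseudoconvex open set with property (a) in a Banach
space with a Schauder basis.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AI}
M.~Anakkar and S.~Ivashkovich.
Loop spaces as Hilbert--Hartogs manifolds.
{\em Arch. Math. (Basel)}, 115, 2020.

\bibitem{Bungart}
L.~Bungart.
Holomorphic functions with values in locally convex spaces and applications to integral formulas.
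{\em Trans. Amer. Math. Soc.}, 111:317--344, 1964.

\bibitem{DG}
F.~Docquier and H.~Grauert.
Levisches Problem und Rungescher Satz f\"ur Teilgebiete Steinscher Mannigfaltigkeiten.
{\em Math. Ann.}, 140:94--123, 1960.

\bibitem{For}
F.~Forstneri\v c.
Euclidean domains in complex manifolds.
{\em J. Math. Anal. Appl.}, 506, 2022.

\bibitem{HL}
G.~M. Henkin and J.~Leiterer.
{\em Theory of functions on complex manifolds}.
Birkh\"auser, Basel, 1984.

\bibitem{Hor}
L.~H\"ormander.
{\em An introduction to complex analysis in several variables}.
North-Holland, Amsterdam, third edition, 1990.

\bibitem{Kuiper}
N.~H. Kuiper.
The homotopy type of the unitary group of Hilbert space.
{\em Topology}, 3:19--30, 1965.

\bibitem{L1}
L.~Lempert.
Plurisubharmonic domination.
{\em J. Amer. Math. Soc.}, 17:361--372, 2004.

\bibitem{L2}
L.~Lempert.
Vanishing cohomology for holomorphic vector bundles in a Banach setting.
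{\em Asian J. Math.}, 8:65--85, 2004.

\bibitem{LP}
L.~Lempert and I.~Patyi.
Analytic sheaves in Banach spaces.
{\em Ann. Sci. \'Ecole Norm. Sup. (4)}, 40:453--486, 2007.

\bibitem{Mujica}
J.~Mujica.
{\em Complex analysis in Banach spaces}.
North-Holland, Amsterdam, 1986.

\bibitem{Patyi}
I.~Patyi.
On holomorphic Banach vector bundles over Banach spaces.
{\em Math. Ann.}, 341:455--482, 2008.

\bibitem{Royden}
H.~L. Royden.
The extension of regular holomorphic maps.
{\em Proc. Amer. Math. Soc.}, 43:306--310, 1974.

\bibitem{Siu}
Y.-T. Siu.
Every Stein subvariety admits a Stein neighborhood.
{\em Invent. Math.}, 38:89--100, 1976.

\end{thebibliography}

\end{document}
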